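\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=1.4in,top=1.2in,right=1.4in,bottom=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Clifford indices of cubic fourfolds]{The Clifford indices of special cubic fourfolds\\ of every admissible discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every admissible discriminant, which Clifford indices occur for Brill--Noether special K3 surfaces associated to smooth cubic fourfolds. This answers a question of Auel. The missing indices are governed by the divisors of six explicit integers, with one family of exceptions, which comes from Hassett's rational cubic fourfolds containing a plane. In particular, the curves in the polarization class are never hyperelliptic, trigonal, or tetragonal. As an application, a cubic fourfold is rational if it has an associated K3 surface of Clifford index at most 6, or one of Clifford index at most 15 and degree greater than 172.
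\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\P^5$ be a smooth complex cubic fourfold with hyperplane class $h$. A \textsl{labelling} of $X$ is a primitive rank 2 lattice $K\subset H^4(X,\Z)$ of Hodge classes containing $h^2$. Hassett~\cite{Has00} shows that the cubic fourfolds with a labelling of discriminant $d$ form a divisor $\cC_d$ in moduli. Call $d>6$ \textsl{admissible} if $d=2n$, where $n$ is divisible neither by $9$ nor by a prime congruent to $2$ modulo $3$. For exactly these $d$, there is a polarized K3 surface $(S,H)$ of degree $d$ and a Hodge isometry, up to sign and twist, from $K^\perp$ to the primitive cohomology of $S$. We call such an isometry an \textsl{association}.

All members of $\cC_{14}$, $\cC_{26}$, $\cC_{38}$, and $\cC_{42}$ are rational \cite{BD,BRS,RS19,RS23,KT}. The very general cubic fourfold is irrational, by Katzarkov, Kontsevich, Pantev, and Yu~\cite{KKPY}. According to \cite{OAI}, so is the very general member of $\cC_d$ for all large admissible $d$. Thus the existence of an associated K3 surface does not settle rationality, and it is natural to look at the projective geometry of that surface.

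\smallskip

Auel~\cite{Auel} does this through the Brill--Noether theory of the smooth curves in $|H|$, which have genus $n+1$ and a common Clifford index $\gamma(S,H)\le (n-1)/2$. For $d=14$, he proves that $\gamma(S,H)=3$ always, and that $X$ has a Brill--Noether special associated K3 surface precisely when it contains two disjoint planes. At the end of \cite[\S4]{Auel}, he asks which Clifford indices occur for Brill--Noether special associated K3 surfaces of any admissible degree, and predicts that the hyperelliptic and trigonal cases never arise.

We give a complete answer. Each association has a \textsl{type}, defined in \S\ref{subsec:type}, which is a pair of coprime integers $(a,b)$ with
$$
0<a<b,\qquad n=a^2+ab+b^2.
$$
Every such pair occurs. The number of types grows with the number of prime factors of $n$, and there is only one when $n$ is prime. Say that a positive integer is \textsl{obstructed} if it divides one of
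\begin{equation}\label{eq:six}
a,\qquad b,\qquad a+b,\qquad b-a,\qquad 2a+b,\qquad a+2b.
\end{equation}

\begin{theoremintro}\label{thm:main}
Let $d=2n$ be admissible, let $(a,b)$ be a type, and let $0\le\gamma\le(n-1)/2$. There is a smooth cubic fourfold with a Brill--Noether special associated K3 surface of degree $d$, type $(a,b)$, and Clifford index $\gamma$ if and only if
\begin{enumerate}
\item[(i)] $\gamma+2$ is not obstructed, or
\item[(ii)] $\gamma+2=a+2b$, the integer $a$ is odd, and $8b\ge 3a^2-4a+17$.
\end{enumerate}
\end{theoremintro}

Table~\ref{tab} lists the first cases. For $d>14$ the Clifford index is always at least $4$, which confirms Auel's prediction. The least index that occurs is unbounded as $d$ varies, but is $O(\log d)$; see Corollary~\ref{cor:least}. By contrast, curves on arbitrary K3 surfaces realize every Clifford index in every genus \cite{Knu03}.

\begin{table}[h]
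$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c|l|}
\hline
d&(a,b)&\text{Clifford indices}\\\hline
14&(1,2)&3^*\\
26&(1,3)&4,\ 5^*,\ 6\\
38&(2,3)&4,\ 7,\ 8,\ 9\\
42&(1,4)&5,\ 6,\ 7^*,\ 8,\ 9,\ 10\\
62&(1,5)&6,\ 7,\ 8,\ 9^*,\ 10,\dots,15\\
74&(3,4)&4,\ 6,\ 7,\ 9^*,\ 10,\dots,18\\
78&(2,5)&6,\ 8,\ 9,\ 11,\dots,19\\\hline
\end{array}
$$
\caption{Clifford indices of Brill--Noether special associated K3 surfaces. An asterisk marks case (ii).}
\label{tab}
\end{table}

Auel's cubic fourfolds with two disjoint planes are the first instance of case (ii). To describe the others, say that a plane $P\subset X$ is \textsl{odd} if some integral Hodge class has odd intersection with the residual quadric $h^2-P$. Hassett~\cite[Thm.~3.1]{Has99} proves that a cubic fourfold with an odd plane is rational. Explicit models for several of these families are given in \cite{RS26}.

\begin{theoremintro}\label{thm:planes}
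If $X$ has a Brill--Noether special associated K3 surface with $\gamma(S,H)+2$ obstructed, then $X$ contains an odd plane, hence is rational. Conversely, every cubic fourfold containing an odd plane has a Brill--Noether special associated K3 surface of degree $2(b^2+b+1)$ for some $b\ge2$.
\end{theoremintro}

A small Clifford index forces rationality, however large the degree.

\begin{theoremintro}\label{thm:rational}
Let $(S,H)$ be a K3 surface of degree $d$ associated to $X$. Then $X$ is rational if $\gamma(S,H)\le6$, or if $\gamma(S,H)\le15$ and $d>172$.
\end{theoremintro}

We also characterize the cubic fourfolds that have a Brill--Noether special associated K3 surface of some degree (Proposition~\ref{prop:all}), and describe the Brill--Noether special locus in discriminant $26$ (Example~\ref{ex:26}).

The strategy is Auel's. The theorem of Green and Lazarsfeld~\cite{GL}, in the form given by Knutsen~\cite{Knu01}, turns a Clifford index into a divisor class on $S$. The description of the image of the period map by Laza~\cite{Laza} and Looijenga~\cite{Loo} then decides whether that class can occur. In degree $14$ there are five lattices to test. To treat all degrees at once, we express the labellings of $X$ in terms of $\Pic(S)$ by a single formula, and solve the resulting problem in the Eisenstein integers. The gluing behind this formula is Hassett's \cite[\S5]{Has00}. Quadratic forms describing labellings appear in \cite{AT,ABBV,YY}, and the relation between admissibility and the lattice $A_2$ appears in \cite{AT,Add,Huy}.

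On the larger problem of deciding which cubic fourfolds are rational, this paper falls short. Brill--Noether special cubic fourfolds have codimension $2$ in moduli, so nothing here decides the rationality or stable rationality of the very general member of a further divisor $\cC_d$. Theorem~\ref{thm:rational} gives no new rationality construction: its proof places $X$ in a family already known to be rational, using in one case a recent theorem of Singh~\cite{Singh}.

\section{Brill--Noether theory for polarized K3 surfaces}

In this section, $S$ is a complex K3 surface and $H$ is a primitive, ample, base point free class of degree $d=2n$, with $n\ge7$ odd. Following Mukai~\cite{Muk}, we call $(S,H)$ \textsl{Brill--Noether special} if $H=D_1+D_2$ with $D_1,D_2\neq0$ and
$$
h^0(D_1)\,h^0(D_2)\ge h^0(H)=n+2.
$$
By a theorem of Shatova~\cite{Sha}, which we will not need, this is equivalent to the smooth curves in $|H|$ being Brill--Noether special.

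For $x\in H^2(S,\Z)$, put
$$
\Delta(x)=(x.H)^2-d\,x^2.
$$
This is a quadratic form on $H^2(S,\Z)/\Z H$. It is positive definite on $\Pic(S)/\Z H$ by the Hodge index theorem.

A \textsl{splitting class} is a class $D\in\Pic(S)$ with $D^2\ge0$, $(H-D)^2\ge0$, and $0<D.H<d$. For such a class we write
$$
D^2=2j,\qquad (H-D)^2=2j',\qquad e=e(D)=D.(H-D).
$$
Then $n=e+j+j'$ and $D.H=e+2j$. Setting $F(e,j)=(e+2j)^2-4nj$, we have
\begin{equation}\label{eq:Delta}
0<\Delta(D)=F(e,j)=e^2-4jj'\le e^2.
\end{equation}
Since $D$ and $H-D$ lie in the closed positive cone, it follows that $e>0$. Replacing $D$ by $H-D$ changes neither $e$ nor $\Delta$, so we can always assume that $D$ is \textsl{normalized}, meaning that $D.H\le n$. As $F(e,k)-F(e,k-1)=4(e+2k-1-n)$, a normalized splitting class satisfies
\begin{equation}\label{eq:mono}
\Delta(D)\le F(e,i)\qquad\text{for all }0\le i\le j.
\end{equation}

\begin{theorem}[Green--Lazarsfeld, Knutsen]\label{thm:GL}
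All smooth curves in $|H|$ have the same Clifford index $\gamma(S,H)$. The number $\gamma(S,H)+2$ is the minimum of $(n+3)/2$ and the numbers $e(D)$, for $D$ a splitting class.
\end{theorem}
\begin{proof}
The constancy is proved in \cite{GL}, and $(n-1)/2$ is the largest Clifford index in genus $n+1$. Let $C\in|H|$ be smooth and let $D$ be a splitting class. By Riemann--Roch, $h^0(D|_C)\ge j+2$ and $h^1(D|_C)\ge j'+2$. Hence $\gamma(S,H)\le e(D)-2$.

If $\gamma=\gamma(S,H)<(n-1)/2$, then \cite[Lemma~8.3]{Knu01} provides a divisor $D$ with $0\le D^2\le\gamma+2$ and $D.H-D^2=\gamma+2$. Then $0<D.H\le n+1$ and $(H-D)^2\ge d-3(\gamma+2)>0$, so $D$ is a splitting class.
\end{proof}

The first assertion of the next lemma is a form of the numerical description of the Brill--Noether special locus in \cite{GLT,Hab}.

\begin{lemma}\label{lem:BN}
The surface $(S,H)$ is Brill--Noether special if and only if it has a splitting class with
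\begin{equation}\label{eq:BN}
(j+2)(j'+2)\ge n+2.
\end{equation}
Moreover:
\begin{enumerate}
\item A splitting class with $e\le(n+1)/2$ satisfies \eqref{eq:BN}.
\item A splitting class satisfying \eqref{eq:BN} has $e\le n+4-2\sqrt{n+2}$.
\item If some $D\in\Pic(S)$ has $0<\Delta(D)\le2d-7$, then $(S,H)$ is Brill--Noether special.
\end{enumerate}
\end{lemma}
\begin{proof}
The two factors in \eqref{eq:BN} are at least $2$ and have sum $n+4-e$. Their product therefore lies between $2(n+2-e)$ and $(n+4-e)^2/4$. This gives (1) and (2).

By Riemann--Roch, \eqref{eq:BN} implies that $(S,H)$ is Brill--Noether special. Conversely, among the finitely many decompositions $H=D_1+D_2$ as in the definition, choose one with $D_1.D_2$ minimal. Suppose that $R.D_1<0$ for a $(-2)$-curve $R$. Then $R.D_2\ge2$ by ampleness. Also $D_1\ne R$, since otherwise $R$ would be a fixed component of $|H|$. Hence $(D_1-R)+(D_2+R)$ is another such decomposition, with smaller intersection number, a contradiction. So $D_1$ is nef, and likewise $D_2$.

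If $h^0(D_i)=2+D_i^2/2$ for both $i$, then $D_1$ satisfies \eqref{eq:BN}. Otherwise, by \cite{SD}, one of the $D_i$ is $kE$ for an elliptic pencil $E$ and some $k\ge2$. Then $(H-kE)^2\ge0$ gives $E.H\le n/2$, and (1) applies to $E$.

For (3), change $D$ by a sign and a multiple of $H$ so that $0\le D.H\le n$. As $0<\Delta(D)<2d$, we get $D^2\ge0$ and $D.H>0$. Also $(H-D)^2\ge D^2$, so $D$ is a splitting class. By \eqref{eq:Delta}, the inequality \eqref{eq:BN} is equivalent to $\Delta(D)\le 2d-8+(e-4)^2$. This holds, since $e$ is odd when $\Delta(D)=2d-7$.
\end{proof}

\begin{lemma}\label{lem:minimal}
Suppose that $\Pic(S)=\Z H\oplus\Z D$ for a splitting class $D$. Assume either that $D^2=0$, or that $D^2=2$ and $\Delta(D)$ is not a square. Then $e(D')\ge e(D)$ for every splitting class $D'$.
\end{lemma}
\begin{proof}
We may take $D'$ normalized. We have $\Delta(D')=m^2\Delta(D)$ for a nonzero integer $m$. If $D^2=0$, then \eqref{eq:Delta} gives $e(D')^2\ge\Delta(D')\ge e(D)^2$. In the other case, $\Delta(D')$ is not a square, so $D'^2\ge2$. Then \eqref{eq:mono} gives
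$$
F(e(D),1)=\Delta(D)\le\Delta(D')\le F(e(D'),1),
$$
and $F(e,1)$ is strictly increasing for $e>0$.
\end{proof}

\section{Labellings and the Picard lattice}

\subsection{The quadratic form of labellings}
Let $A(X)\subset H^4(X,\Z)$ be the lattice of Hodge classes. The lattice $H^4(X,\Z)$ is unimodular, and $y^2\equiv y.h^2\pmod2$ for all $y$. Hence
$$
f(y)=\tfrac12\bigl(3y^2-(y.h^2)^2\bigr)
$$
is an integer valued quadratic form on $H^4(X,\Z)/\Z h^2$. Its values are congruent to $0$ or $1$ modulo $3$, and it is positive definite on $A(X)/\Z h^2$. A primitive vector $y$ of the latter group defines a labelling of discriminant $2f(y)$. If $\Lambda\subset A(X)$ has rank $3$ and contains $h^2$, then the binary form $f$ on $\Lambda/\Z h^2$ has discriminant $-3\disc\Lambda$.

We use the following description of the image of the period map \cite{Voi,Has00,Laza,Loo}. Consider a Hodge structure on the lattice $H^4(X,\Z)$, with the Hodge numbers and polarization of a cubic fourfold, for which $h^2$ is a Hodge class. It comes from a smooth cubic fourfold if and only if it has no labelling of discriminant $2$ or $6$. Equivalently,
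\begin{equation}\label{eq:smooth}
f(y)\notin\{1,3\}\quad\text{for every integral Hodge class }y.
\end{equation}

Fix a labelling $K$ of admissible discriminant $d=2n$, and a generator $\kappa$ of $K/\Z h^2$. Define
$$
\sigma(y)=3\,y.\kappa-(y.h^2)(\kappa.h^2).
$$
Let $\varphi\colon K^\perp\to L$ be an association, where $L=H^\perp\subset H^2(S,\Z)$. Thus $\varphi$ reverses the sign of the intersection form. By unimodularity, orthogonal projection identifies $H^4(X,\Z)/K$ with $(K^\perp)^\vee$, and $H^2(S,\Z)/\Z H$ with $L^\vee$. So $\varphi$ induces an isomorphism
$$
H^4(X,\Z)/K\longrightarrow H^2(S,\Z)/\Z H,\qquad y\longmapsto x(y).
$$

\begin{prop}\label{prop:dictionary}
There is a unique $c\in\Z/2n\Z$ such that $y\mapsto(\sigma(y),x(y))$ identifies $H^4(X,\Z)/\Z h^2$ with
$$
\{(\sigma,x)\in\Z\times H^2(S,\Z)/\Z H\;:\;\sigma\equiv c\,(x.H)\bmod 2n\}.
$$
We have $c^2\equiv-3\pmod{4n}$ and
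\begin{equation}\label{eq:f}
f(\sigma,x)=\frac{\sigma^2+3\Delta(x)}{4n}.
\end{equation}
The pair $(\sigma,x)$ is a Hodge class if and only if $x\in\Pic(S)/\Z H$.
\end{prop}
\begin{proof}
We have $\sigma(\kappa)=2n$, and $\sigma$ vanishes on $h^2$ and on $K^\perp$. So $\sigma$ modulo $2n$ defines a homomorphism on $L^\vee/L$. The map $x\mapsto x.H$ identifies this group with $\Z/2n\Z$, and this determines $c$. The kernel of $y\mapsto x(y)$ on $H^4(X,\Z)/\Z h^2$ is $\Z\kappa$, which gives the stated identification.

Let $y_0$ and $x_0$ be the projections of $y$ and $x=x(y)$ to $K^\perp\otimes\Q$ and $L\otimes\Q$. Modulo $\Q h^2$, we have $y=(\sigma(y)/d)\kappa+y_0$. Therefore $2f(y)=\sigma(y)^2/d+3y_0^2$. Since $y_0^2=-x_0^2=\Delta(x)/d$, we obtain \eqref{eq:f}. Taking $x.H=1$, the integrality of $f$ gives $c^2+3\equiv0\pmod{4n}$. Finally, $y$ is orthogonal to $H^{3,1}(X)$ if and only if $x$ is orthogonal to $H^{2,0}(S)$.
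\end{proof}

For $D\in\Pic(S)\smallsetminus\Z H$, the Hodge classes $(\sigma,mD)$ form the lattice
$$
\Gamma_D=\{(\sigma,m)\in\Z^2:\sigma\equiv cm\,(D.H)\bmod 2n\},
\qquad f(\sigma,m)=\frac{\sigma^2+3\Delta(D)m^2}{4n}.
$$
This binary form has discriminant $-3\Delta(D)$, and it takes the value $n$ at $\kappa=(2n,0)$. The preimage $\Lambda_D\subset A(X)$ of $\Gamma_D$ thus has discriminant $\Delta(D)$. Every primitive rank 3 lattice $\Lambda$ with $K\subset\Lambda\subset A(X)$ arises in this way, with $D$ corresponding to a generator of $\Lambda/K$.

\begin{lemma}\label{lem:bound}
The minimum $\mu$ of $f$ on $\Gamma_D\smallsetminus\{0\}$ satisfies $4\le\mu\le\sqrt{\Delta(D)}$. In particular, $\Delta(D)\ge16$. Also $\Delta(D)\ne17$.
\end{lemma}
\begin{proof}
The lower bound follows from \eqref{eq:smooth} and $f\not\equiv2\pmod3$. For the upper bound, write $f$ in reduced form $\mu u^2+Buv+Cv^2$ with $0\le B\le\mu\le C$. Then $3\Delta(D)=4\mu C-B^2\ge3\mu^2$. If $\Delta(D)=17$, then $\mu=4$ and $B^2\equiv13\pmod{16}$, which is impossible.
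\end{proof}

The definition of $\Gamma_D$ uses only $c$ and the Gram matrix of $H$ and $D$, so the following converse makes sense.

\begin{prop}\label{prop:exist}
Let $d=2n$ be admissible and let $c^2\equiv-3\pmod{4n}$. Let $\Sigma=\Z H\oplus\Z D$ be an even lattice with $H^2=d$ and $\Delta(D)>0$. Suppose that $f$ takes neither of the values $1,3$ on $\Gamma_D$. Then some smooth cubic fourfold has an association with constant $c$ to a polarized K3 surface $(S,H)$ with $\Pic(S)=\Sigma$.
\end{prop}
\begin{proof}
Every even lattice of signature $(1,1)$ is the Picard lattice of a K3 surface \cite[Cor.~2.9]{Mor}. A class $x\in\Sigma$ with $x^2=-2$ and $x.H=0$ would give $f(0,x)=3$. So, after applying a sign and reflections, we may assume that $H$ is ample on a K3 surface $S$ with $\Pic(S)=\Sigma$.

By \cite[Thm.~5.1.3]{Has00}, there is a rank 2 primitive sublattice $K\ni h^2$ of discriminant $d$ in the cubic fourfold lattice, and a sign-reversing lattice isometry $\varphi_0\colon K^\perp\to L$. Apart from its last sentence, Proposition~\ref{prop:dictionary} concerns only lattices, so $\varphi_0$ has a constant $c_0$.

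Modulo each prime power dividing $n$ and prime to $3$, we have $c\equiv\pm c_0$. Both $c$ and $c_0$ are odd, and both are divisible by $3$ if $n$ is. Since $9\nmid n$, it follows that $c\equiv uc_0\pmod{2n}$ for some $u$ with $u^2\equiv1\pmod{4n}$. Multiplication by $u$ is an isometry of the discriminant form of $L$. It lifts to an isometry of $L$ by \cite[Thm.~1.14.2]{Nik}, since $L$ is even and indefinite of rank $21$ with cyclic discriminant group. Composing $\varphi_0$ with this lift gives an isometry $\varphi$ with constant $c$.

Transport the Hodge structure of $L$ to $K^\perp$ by $\varphi$, and give $K$ type $(2,2)$. The Hodge classes modulo $h^2$ then form $\Gamma_D$, so \eqref{eq:smooth} holds.
\end{proof}

\subsection{The type of an association}\label{subsec:type}
Let $\zeta=(1+\sqrt{-3})/2$, and let $N(u+v\zeta)=u^2+uv+v^2$ be the norm on $\Z[\zeta]$. To a constant $c$ we attach
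$$
\fa_c=\Bigl\{\frac{\sigma+m\sqrt{-3}}2\;:\;\sigma\equiv cm\bmod 2n\Bigr\}
=\Z n+\Z\,\frac{c+\sqrt{-3}}2 .
$$
This is the classical bijection between the solutions $c\in\Z/2n\Z$ of $c^2\equiv-3\pmod{4n}$ and the ideals of norm $n$ divisible by no rational integer greater than $1$. Changing the sign of $\kappa$ changes the sign of $c$, and conjugates $\fa_c$.

The ring $\Z[\zeta]$ is a principal ideal domain with six units. So we can choose the sign of $\kappa$ so that $\fa_c$ has a generator with argument between $0$ and $\pi/6$, and this generator is unique. It has the form
$$
\varpi=b+a\zeta=\frac{(a+2b)+a\sqrt{-3}}2,
$$
with $a,b$ coprime and $0\le a\le b$. Both inequalities are strict because $n>3$. We call $(a,b)$ the \textsl{type} of the association, and we keep this sign of $\kappa$ from now on. We record that
\begin{equation}\label{eq:type}
ca\equiv a+2b\pmod{2n},\qquad 4n=(a+2b)^2+3a^2=(2a+b)^2+3b^2.
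\end{equation}

\section{Clifford indices of associated K3 surfaces}

Fix an admissible $d=2n$ and a type $(a,b)$, with constant $c$. We begin with elliptic pencils, which explain the list \eqref{eq:six}.

\begin{lemma}\label{lem:elliptic}
Suppose that $D^2=0$ and $D.H=e>0$. Then $(\Gamma_D,f)$ is isometric to a sublattice of $(\Z[\zeta],N)$ with cyclic quotient of order $e$. The form $f$ takes one of the values $1,3$ on $\Gamma_D$ if and only if $e$ is obstructed.
\end{lemma}
\begin{proof}
Write $\ell(z)$ for the coefficient of $\zeta$ in $z\in\Z[\zeta]$. The map $\ell\colon\fa_c\to\Z$ is surjective. Sending $(\sigma,m)$ to $z=(\sigma+em\sqrt{-3})/2$ identifies $\Gamma_D$ with $\{z\in\fa_c: e\mid\ell(z)\}$. Since $\Delta(D)=e^2$, we have $f(\sigma,m)=N(z)/n=N(z/\varpi)$. This proves the first claim.

Up to sign, the elements of norm $1$ are $1,\zeta,\zeta^2$, and those of norm $3$ are $1+\zeta$, $\zeta+\zeta^2$, $\zeta^2-1$. On their products with $\varpi$, the function $\ell$ takes the respective values
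$$
a,\quad a+b,\quad b\qquad\text{and}\qquad 2a+b,\quad a+2b,\quad b-a.
$$
This proves the second claim.
\end{proof}

An ample class $H$ on a K3 surface has base points only if there is an elliptic pencil $E$ with $E.H=1$, see \cite{SD}. As $1$ is obstructed, the polarization of an associated K3 surface is always base point free. So the results of \S1 apply to it.

The main step is to decide when a class of positive square can realize an obstructed value.

\begin{prop}\label{prop:obstructed}
Let $(S,H)$ be associated to a smooth cubic fourfold $X$, with type $(a,b)$. Let $D$ be a normalized splitting class such that $e=e(D)$ is obstructed. Then $D^2=2$, $e=a+2b$, the integer $a$ is odd, and $8b\ge3a^2-4a+17$. Moreover, $X$ contains an odd plane.
\end{prop}
\begin{proof}
Write $D^2=2j$. Lemma~\ref{lem:elliptic} shows that $j\ge1$. The largest number in \eqref{eq:six} is $a+2b$, so $e^2\le4n-3$ by \eqref{eq:type}.

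Suppose that $j\ge2$, so that $e+4\le n$. By Lemma~\ref{lem:bound} and \eqref{eq:mono}, we have $F(e,2)\ge16$, that is, $e^2+8e\ge8n$. Hence $8e\ge4n+3\ge e^2+6$. This forces $e\le7$, and then $n\le13$. If $n=7$, then $e\le3$, contradicting $e^2+8e\ge56$. If $n=13$, then $e=7$ and $j\in\{2,3\}$. Then $\Delta(D)$ is $17$ or $13$, contradicting Lemma~\ref{lem:bound}. So $j=1$.

Every obstructed number other than $a+2b$ is at most $2a+b$. By \eqref{eq:type} and $a\le b-1$,
$$
F(2a+b,1)=8a+4b+4-3b^2\le 8-3(b-2)^2<16.
$$
Therefore $e=a+2b$, and
\begin{equation}\label{eq:delta}
\Delta(D)=F(e,1)=4e+4-3a^2.
\end{equation}

Now consider $y=(2e-3a^2,\,a)$. By \eqref{eq:type},
$$
ca\,(D.H)\equiv e(e+2)=4n+2e-3a^2\pmod{2n},
$$
so $y\in\Gamma_D$. We compute
\begin{equation}\label{eq:four}
f(y)=\frac{(2e-3a^2)^2+3a^2(4e+4-3a^2)}{4n}=\frac{4e^2+12a^2}{4n}=4.
\end{equation}
If $a$ is even, then so is $e$, and
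$$
c\,\frac a2\,(D.H)=ca\,\frac{e+2}2\equiv e\,\frac{e+2}2=2n+e-\frac{3a^2}2\pmod{2n}.
$$
Then $y/2\in\Gamma_D$ and $f(y/2)=1$, contradicting \eqref{eq:smooth}. So $a$ and $e$ are odd, and \eqref{eq:delta} gives $\Delta(D)\equiv5\pmod8$. By Lemma~\ref{lem:bound}, we get $\Delta(D)\ge21$. This is the inequality $8b\ge3a^2-4a+17$.

The vector $y$ is primitive in $A(X)/\Z h^2$ by \eqref{eq:smooth}, so it defines a labelling of discriminant $8$ inside $\Lambda_D$. Such a labelling is spanned by $h^2$ and the class of a plane $P$, see \cite[\S3]{Voi}. If the primitive class $h^2-P$ had even intersection with all of $\Lambda_D$, then $\disc\Lambda_D=\Delta(D)$ would be even. So $P$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $e=\gamma+2$, so that $e\le(n+3)/2$. An obstructed number is at most $\sqrt{4n-3}$, and $\sqrt{4n-3}<(n+3)/2$ for $n>7$. So the maximal value $e=(n+3)/2$ is obstructed only for $n=7$, where $e=5=a+2b$.

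\smallskip
\textsl{Necessity.} Suppose that $(S,H)$ is as in the statement and that $e$ is obstructed. We claim that there is a splitting class $D$ with $e(D)=e$. If $e<(n+3)/2$, this is Theorem~\ref{thm:GL}. Otherwise $n=7$ and $e=5$. Then Lemma~\ref{lem:BN}(2) gives a splitting class with $e(D)\le5$, and equality holds by Theorem~\ref{thm:GL}. Now Proposition~\ref{prop:obstructed} gives (ii).

\smallskip
\textsl{Sufficiency.} In each of three cases, we give a lattice $\Sigma=\Z H\oplus\Z D$ with the following properties:
\begin{itemize}
\item $f$ takes neither of the values $1,3$ on $\Gamma_D$;
\item $D$ is numerically a splitting class, satisfies \eqref{eq:BN}, and has $e(D)=e$;
\item either $D^2=0$, or $D^2=2$ and $\Delta(D)$ is not a square.
\end{itemize}
Proposition~\ref{prop:exist} then gives a smooth cubic fourfold with an associated K3 surface of type $(a,b)$ and Picard lattice $\Sigma$. This surface is Brill--Noether special by Lemma~\ref{lem:BN}. It has Clifford index $\gamma$ by Lemma~\ref{lem:minimal} and Theorem~\ref{thm:GL}.

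First, suppose that (i) holds and $e\le(n+1)/2$. Take $D^2=0$ and $D.H=e$. The required properties follow from Lemmas~\ref{lem:elliptic} and~\ref{lem:BN}(1).

Second, suppose that (i) holds and $e=(n+3)/2$, so that $n\ge13$. Take $D^2=2$ and $D.H=e+2$. Then $j'=(n-5)/2$, and $(j+2)(j'+2)=3(n-1)/2\ge n+2$. We have
$$
\Delta(D)=\Bigl(\frac{n-1}2\Bigr)^2+12.
$$
This is not a square, since the only squares differing by $12$ are $4$ and $16$. Nonzero vectors of $\Gamma_D$ with $m=0$ have $f\ge n$. If $n\ge19$, then $\Delta(D)>4n$, so vectors with $m\ne0$ have $f>3$. If $n=13$, then $f=(\sigma^2+144m^2)/52$, which takes neither of the values $1,3$.

Third, suppose that (ii) holds. Again take $D^2=2$ and $D.H=e+2$. Then \eqref{eq:BN} holds, by Lemma~\ref{lem:BN}(1) if $n>7$, and because $j=j'=1$ if $n=7$. By \eqref{eq:delta}, the number $\Delta(D)$ is at least $21$ and congruent to $5$ modulo $8$, so it is not a square. The vector $y$ of \eqref{eq:four} lies in $\Gamma_D$, and it is primitive because $f(y)=4$ and $a$ is odd. A vector with $f\in\{1,3\}$ would therefore be independent of $y$. The two would span a sublattice on which $f$ has discriminant of absolute value at most $4\cdot4\cdot3=48$. This is impossible, since $3\Delta(D)\ge63$.
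\end{proof}

By Lemma~\ref{lem:BN}(1), a Brill--Noether general K3 surface has the maximal Clifford index $(n-1)/2$. So Theorem~\ref{thm:main} also lists the Clifford indices of all associated K3 surfaces.

\begin{cor}\label{cor:least}
Let $\gamma_d$ be the least Clifford index of a K3 surface of degree $d$ associated to a smooth cubic fourfold. Then $\gamma_{14}=3$, and $\gamma_d\ge4$ for all admissible $d>14$. The numbers $\gamma_d$ are unbounded, and $\gamma_d=O(\log d)$.
\end{cor}
\begin{proof}
The numbers $2,3,4,5$ are obstructed for every type. For the primes $2,3,5$, the six linear forms in \eqref{eq:six} vanish between them at every point of the projective line. For $4$, use $a$ or $a+2b$ if $a$ is even, use $b$ or $2a+b$ if $b$ is even, and use $a+b$ or $b-a$ if both are odd. Since $a+2b\le5$ only for $(a,b)=(1,2)$, the first two claims follow.

Given $k$, put $M=k!$. The primitive positive definite form $u^2+Muv+M^2v^2$ represents infinitely many primes $p$ \cite[Thm.~9.12]{Cox}. For such $p>3$, the discriminant $2p$ is admissible and has a single type. The element $u+Mv\zeta$ is an associate of $\varpi$ or of its conjugate, so $M$ divides one of $a$, $b$, $a+b$. Hence every $e\le k$ is obstructed. As $a+2b>k$ for large $p$, we get $\gamma_{2p}>k-2$.

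Finally, the product of the numbers in \eqref{eq:six} is less than $64n^3$. By Chebyshev's estimate, some prime of size $O(\log n)$ does not divide it.
\end{proof}

\section{Rationality and the Brill--Noether special locus}

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
For the first statement, the proof of necessity in Theorem~\ref{thm:main} gives a splitting class with $e(D)$ obstructed, and Proposition~\ref{prop:obstructed} applies.

Conversely, let $P\subset X$ be an odd plane. Choose a primitive rank 3 lattice $\Lambda\subset A(X)$ with basis $h^2,Q,T$, where $Q=h^2-P$ and $Q.T$ is odd. As $Q.h^2=2$ and $Q^2=4$, the discriminant $\delta$ of $\Lambda$ is odd. On $\Lambda/\Z h^2$, we have $f=4u^2+Buv+Cv^2$ with $16C-B^2=3\delta$. Hence $B$ is odd and $\delta\equiv5\pmod8$. The minimum of $f$ is $4$, so $\delta\ge16$ as in Lemma~\ref{lem:bound}. Thus $\delta=8b+5$ with $b\ge2$.

Put $n=b^2+b+1$. Then $16n-(4b-1)^2=3\delta$. So $B^2\equiv(4b-1)^2\pmod{16}$, and hence $B\equiv\pm(4b-1)\pmod8$. After a change of basis,
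$$
f=4u^2+(4b-1)uv+nv^2.
$$
So $\Lambda$ contains a labelling of discriminant $d=2n$. It is admissible, because $n$ is odd and $-3$ is a square modulo $4n$. Any K3 surface associated to this labelling has a class $D$ with $\Delta(D)=\delta$. Since $b\ge2$, we have $\delta\le2d-7$, and Lemma~\ref{lem:BN}(3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
We use two known results. All members of $\cC_{14}$, $\cC_{26}$, $\cC_{38}$, and $\cC_{42}$ are rational \cite{BD,BRS,RS19,RS23,KT}. A smooth cubic fourfold that contains a plane and has a labelling of admissible discriminant is rational \cite[Thm.~1.1]{Singh}. So it suffices to find a Hodge class with
\begin{equation}\label{eq:good}
f\in\{4,7,13,19,21\}.
\end{equation}
Such a class is automatically primitive, by \eqref{eq:smooth}.

If $\gamma=\gamma(S,H)$ is maximal, then the hypotheses force $d\le26$, and we are done. Otherwise, let $D$ be a normalized splitting class with $e=e(D)=\gamma+2$. Let $\mu$ be the minimum of $f$ on $\Gamma_D$. By \eqref{eq:Delta} and Lemma~\ref{lem:bound}, we have $4\le\mu\le e$.

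\smallskip
Suppose that $\gamma\le6$. Then $\Delta(D)\le64$ and $\mu\in\{4,6,7\}$, so we may assume that $\mu=6$. Write $f$ in reduced form $6u^2+Buv+Cv^2$. From $24C-B^2=3\Delta(D)\le192$, we get $B\in\{0,3,6\}$. Since $C\not\equiv2\pmod3$, either $C\in\{6,7\}$ or $(B,C)=(6,9)$. If $C=7$, then $f(0,1)=7$. If $(B,C)=(6,9)$, then $f(1,1)=21$.

The case $C=6$ cannot occur, because $f$ represents $n$. Indeed, for $B=0$ or $6$ all values of $f$ are even. For $B=3$ we have $f/3\equiv2(u+v)^2\pmod3$, whereas $n/3\equiv1\pmod3$ by admissibility.

\smallskip
Now suppose that $\gamma\le15$ and $d>172$. Then $F(e,1)\le361-4n<16$, so $D^2=0$ by \eqref{eq:mono} and Lemma~\ref{lem:bound}. By Lemma~\ref{lem:elliptic}, we can regard $\Gamma_D$ as a sublattice $\Gamma\subset\Z[\zeta]$ with cyclic quotient of order $e\le17$. The norms between $4$ and $17$ are $4,7,9,12,13,16$, so we may assume that $\mu\in\{9,12,16\}$. Put $\theta=1+\zeta$. After multiplying $\Gamma$ by a unit, a shortest vector is $3$, $2\theta$, or $4$, respectively.

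If $\mu=9$, then $\Gamma$ has a basis $3,\ u+t\zeta$, where $e=3t$ and $t\in\{3,4,5\}$. We may change $u$ modulo $3$. For $t=3$, cyclicity gives $3\nmid u$, and $u=-1,-2$ both give norm $7$. For $t=4$, the values $u=-1,-3,1$ give norms $13,13,21$. For $t=5$, the values $u=-1,-2,-3$ give norms $21,19,19$.

If $\mu=12$, then $\Gamma$ has a basis $2\theta,\ u\theta+t$, where $e=2t$ and $t\in\{6,7,8\}$. We may change $u$ modulo $2$, and $N(u\theta+t)=3u^2+3ut+t^2$. When $t$ is even, cyclicity forces $u$ to be odd. The pairs $(u,t)=(-1,6)$, $(-3,7)$, $(-4,7)$, $(-3,8)$ cover all cases, and give norms $21,13,13,19$.

If $\mu=16$, then $\Gamma$ has a basis $4,\ u+4\zeta$, with $u$ odd by cyclicity. We may change $u$ modulo $4$, and $u=-1,-3$ both give norm $13$.

In every case, \eqref{eq:good} has a solution.
\end{proof}

Auel calls a cubic fourfold \textsl{Brill--Noether special} if it has a Brill--Noether special associated K3 surface. When the degree is allowed to vary, this notion has a simple description.

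\begin{prop}\label{prop:all}
A smooth cubic fourfold $X$ is Brill--Noether special if and only if it has an associated K3 surface and $A(X)$ has rank at least $3$.

If $X$ has a Brill--Noether special associated K3 surface of degree $d=2n$ and Clifford index $\gamma$, then $X\in\cC_{d'}$ for some $d'\le d+8-4\sqrt{n+2}<d$. If $\gamma$ is not maximal, then we can take $d'\le2\gamma+4$.
\end{prop}
\begin{proof}
A splitting class $D$ gives a rank 3 lattice $\Lambda_D\subset A(X)$. By \eqref{eq:Delta} and Lemma~\ref{lem:bound}, it also gives a labelling of discriminant at most $2e(D)$. Together with Lemma~\ref{lem:BN} and Theorem~\ref{thm:GL}, this proves the bounds on $d'$ and one implication of the first statement.

For the other implication, let $K$ be a labelling of admissible discriminant $2n$. Choose a primitive rank 3 lattice $\Lambda$ with $K\subset\Lambda\subset A(X)$, and put $\Gamma=\Lambda/\Z h^2$. The content $\epsilon$ of $f$ on $\Gamma$ divides $f(\kappa)=n$. If $3\nmid\epsilon$, then $f/\epsilon$ is a primitive form on $\Gamma$ whose values are $0$ or $1$ modulo $3$. If $3\mid\epsilon$, then the same is true on $\Z\kappa+3\Gamma$, because $n/\epsilon\equiv1\pmod3$.

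In either case, \cite[Thm.~9.12]{Cox} shows that $f/\epsilon$ represents infinitely many primes $p\equiv1\pmod3$, necessarily by primitive vectors of $\Gamma$. These give labellings inside $\Lambda$ of arbitrarily large admissible discriminant $2\epsilon p$. Each of the associated K3 surfaces has a class with $\Delta=\disc\Lambda$. For large $p$, it is Brill--Noether special by Lemma~\ref{lem:BN}(3).
\end{proof}

\begin{example}\label{ex:26}
Let $d=26$, so that $(a,b)=(1,3)$ and $c=7$. Consider a normalized splitting class satisfying \eqref{eq:BN}. By Lemmas~\ref{lem:bound} and~\ref{lem:elliptic}, its invariants must appear in the following table. The last row is the least value of $f(\sigma,1)$ on $\Gamma_D$.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|cccccc}
(D^2,D.H)&(0,6)&(2,9)&(2,10)&(2,11)&(4,12)&(4,13)\\\hline
\Delta(D)&36&29&48&69&40&65\\
f&4&4&4&4&3&7
\end{array}
$$
The fifth column violates \eqref{eq:smooth}. The other five occur, by Proposition~\ref{prop:exist}. Indeed, in the first four columns $f$ represents $4$ primitively and $3\Delta(D)>48$, while in the last $\Delta(D)>4n$. As in the proof of Theorem~\ref{thm:main}, either condition excludes the values $1$ and $3$. Thus a cubic fourfold with a Brill--Noether special associated K3 surface of degree $26$ contains a plane or lies in $\cC_{14}$.
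\end{example}

\end{document}
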